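\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Le}{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\DeclareMathOperator{\im}{img}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Harmonic cohomology of regular Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ebner and Haller proved that all de~Rham classes of a symplectic fiber bundle with closed Lefschetz fibers have Poisson harmonic representatives. We obtain a stronger conclusion from a weaker Lefschetz condition, which is imposed on the spectral sequence of the symplectic foliation and allows for non-Lefschetz and dense leaves. For closed orientable regular Poisson manifolds whose leafwise symplectic form has a closed extension, we show that all classes have harmonic representatives if and only if the limit of this spectral sequence has the hard Lefschetz property. The proofs rest on a description of the harmonic cohomology of an arbitrary regular Poisson manifold.
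\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:intro}

On a Poisson manifold $(P,\pi)$ the de~Rham differential $d$ has a companion of degree $-1$, the operator $\delta:=i_\pi d-di_\pi$ of Koszul \cite{Ko}. It squares to zero, anticommutes with $d$, and commutes with the contraction $i_\pi$. A form annihilated by both $d$ and $\delta$ is called \emph{harmonic}, and $H_0(P)\subseteq H(P)$ denotes the space of de~Rham classes of harmonic forms. Brylinski's problem \cite{Br} is to decide when $H_0(P)=H(P)$. We will also consider the stronger property
\begin{equation}\label{E:dd}
\ker(d)\cap\im(\delta)=\im(d\delta).
\end{equation}
It says that $\Omega(P)/\ker(\delta)\cong\im(\delta)$ is acyclic for $d$. Equivalently, every class has a harmonic representative, and this representative is unique modulo $d(\ker\delta)$.

Let $V=\bigoplus_{q=0}^{2n}V^q$ be a graded vector space with an operator $L$ of degree two. We call $V$ \emph{Lefschetz} if $L^j:V^{n-j}\to V^{n+j}$ is onto for all $j\geq0$, and \emph{hard Lefschetz} if all these maps are bijective. Mathieu \cite{Ma}, see also Yan \cite{Ya}, showed that a symplectic manifold $(M^{2n},\omega_M)$ has $H_0(M)=H(M)$ if and only if $H(M)$ is Lefschetz for $L=[\omega_M]\wedge$. Such $M$ are called Lefschetz. Ebner and Haller \cite[Theorem~1]{EH} proved that $H_0(P)=H(P)$, also with compact supports, whenever $P$ is the total space of a symplectic fiber bundle with closed Lefschetz fiber.

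Here we consider arbitrary regular Poisson manifolds. Thus $\pi$ has constant rank $2n>0$ and corresponds to a foliation $\F$ with a leafwise symplectic form $\omega_\F$. Signs are chosen so that $i_\pi\omega_\F=n$. Let $F^p\Omega^k(P)$ be the space of $k$-forms which vanish as soon as $k-p+1$ of their arguments are tangent to $\F$. This is a finite, decreasing, multiplicative filtration of the de~Rham complex. Its spectral sequence $E_r^{p,q}$ is concentrated in $0\leq q\leq2n$. The column $E_1^{0,*}$ is the leafwise cohomology $H(\F)$, and
$$
E_\infty^{p,q}=F^pH^{p+q}(P)/F^{p+1}H^{p+q}(P).
$$

By an \emph{extension} we mean a form $\omega\in\Omega^2(P)$ which restricts to $\omega_\F$ on the leaves. We call it \emph{admissible} if $d\omega\in F^2\Omega^3(P)$. Multiplication by $\omega_\F$ defines an operator $L$ on $E_0$ and $E_1$. It descends to $E_2$ if there is an admissible extension, and to all pages if there is a closed one. A page $E_r$ is called (hard) Lefschetz if each of its columns $E_r^{p,*}$ is. Our main result reads as follows.

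\begin{Th}\label{Th:main}
Let $P$ be a regular Poisson manifold of rank $2n$.
\begin{enumerate}[(a)]
\item
If there is an admissible extension and $E_2$ is hard Lefschetz, then \eqref{E:dd} holds. In particular, $H_0(P)=H(P)$.
\item
If there is a closed extension and $E_\infty$ is Lefschetz, then $H_0(P)=H(P)$.
\item
Let $P$ be closed, connected and orientable. Assume that there is a closed extension, or that the restriction $H^{2n}(P)\to H^{2n}(\F)$ is not zero. Then $H_0(P)=H(P)$ if and only if there is a closed extension and $E_\infty$ is hard Lefschetz. Moreover, \eqref{E:dd} holds if and only if there is a closed extension and $E_2$ is hard Lefschetz.
\end{enumerate}
Parts (a) and (b) remain true for compactly supported forms, with $E_r$ replaced by the spectral sequence of $\Omega_c(P)$.
\end{Th}

Every symplectic fiber bundle $P\to B$ has an admissible extension. Indeed, local trivializations provide closed local extensions $\omega_i$. If $\lambda_i$ is a subordinate partition of unity pulled back from $B$, then $\omega:=\sum\lambda_i\omega_i$ satisfies $d\omega=\sum d\lambda_i\wedge(\omega_i-\omega)\in F^2$. If the fiber $M$ is closed, then $E_r$ is the Leray--Serre spectral sequence \cite{Hat}. That is, $E_1^{p,q}=\Omega^p(B;\mathcal H^q)$ and $E_2^{p,q}=H^p(B;\mathcal H^q)$, where $\mathcal H^q$ is the flat bundle with fiber $H^q(M)$, and likewise for compact supports. Theorem~\ref{Th:main} therefore has the following special case.

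\begin{Co}\label{Co:bundle}
Let $P\to B$ be a symplectic fiber bundle with closed fiber $(M^{2n},\omega_M)$.
\begin{enumerate}[(a)]
\item
If $[\omega_M]^j:H^p(B;\mathcal H^{n-j})\to H^p(B;\mathcal H^{n+j})$ is bijective for all $p,j\geq0$, then \eqref{E:dd} holds and $H_0(P)=H(P)$. The same is true with compact supports throughout.
\item
Let $M$ and $B$ be connected, and let $B$ be closed and orientable. Assume $[M]\neq0$ in $H_{2n}(P;\R)$, which is automatic if $\chi(M)\neq0$. Then $H_0(P)=H(P)$ if and only if there is a closed extension and the limit of the Leray--Serre spectral sequence is hard Lefschetz.
\end{enumerate}
\end{Co}

If $M$ is closed and Lefschetz, then $[\omega_M]^j:\mathcal H^{n-j}\to\mathcal H^{n+j}$ is an isomorphism of flat bundles, by Poincar\'e duality. Hence Corollary~\ref{Co:bundle}(a) contains the theorem of Ebner and Haller. In Section~\ref{S:ex} we apply Theorem~\ref{Th:main} to a bundle with non-Lefschetz fiber and to a foliation with dense leaves. We also show there that the theorem of Ebner and Haller fails for open Lefschetz fibers, and that the assumption in Theorem~\ref{Th:main}(c) cannot be omitted. Without that assumption we do not have a necessary and sufficient condition of Lefschetz type, but Theorem~\ref{Th:formula} below still describes $H_0(P)$.

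Harmonic classes in corank one, on almost cosymplectic manifolds, were studied by Ib\'a\~nez \cite{Ib}. Symplectic Hodge theory has also been developed for equivariant forms \cite{LS}, for basic forms of transversely symplectic foliations, see \cite{LY} and the references there, and for symplectic Lie algebroids \cite{Ra}. The last of these covers the leafwise complex of $\F$, but not the de~Rham complex of $P$.

The argument in \cite{EH} extends harmonic forms over the handles of $B$. We start instead from the well known fact that $e^{i_\pi}$ conjugates $d$ into $d+\delta$. For symplectic manifolds, such conjugations and their relation to the Lefschetz property appear in the work of Cavalcanti \cite{Ca}, Kontsevich \cite{Kon} and Baraglia \cite{Ba}, and Lemmas~\ref{Le:weyl} and \ref{Le:lef} below are versions of that linear algebra. In Section~\ref{S:formula} we use it to express harmonicity through the filtration $F$. In Section~\ref{S:proof} we deduce Theorem~\ref{Th:main} by comparing spectral sequences and, for the converse, by counting dimensions.

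\section{Detection of harmonic classes}\label{S:formula}

Let $P$ be a regular Poisson manifold of rank $2n$ and dimension $2n+b$, and let $\omega$ be any extension. We write $\Omega$ for either $\Omega(P)$ or $\Omega_c(P)$, and $H_0\subseteq H$ for the corresponding harmonic and de~Rham cohomology. Note that $F^0\Omega=\Omega$ and $F^{b+1}\Omega=0$. It is convenient to reindex this filtration and put
$$
W_q:=\bigoplus_kF^{k-q}\Omega^k .
$$
These are the forms of degree at most $q$ along the leaves. We have $dW_q\subseteq W_{q+1}$, and the indices add under wedge products.

Let $t$ be a formal variable of degree $-2$. For a graded vector space $V$ set
$$
\hat V:=V[t,t^{-1}],\qquad V_+:=V[t],\qquad V_-:=t^{-1}V[t^{-1}].
$$
All exponentials below are finite sums. On $\hat\Omega$ we consider the differential $d_\omega$ and the graded subspace $U$ given by
$$
d_\omega:=e^{t\omega}\,d\,e^{-t\omega}=d-t\,d\omega\wedge,\qquad U:=\bigoplus_{j\in\Z}t^jW_{n+j}.
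$$
The goal of this section is the following description of $H_0$.

\begin{Th}\label{Th:formula}
Let $P$ be a regular Poisson manifold of rank $2n$, let $\omega$ be an extension, and let $a\in H^k$. The following two statements are equivalent:
\begin{enumerate}[(i)]
\item
The class $a$ has a harmonic representative.
\item
There are closed forms $\alpha_i\in\Omega^{k-2i}$, $i\geq0$, such that $[\alpha_0]=a$ and $e^{t\omega}\sum_it^{-i}\alpha_i\in U+\im(d_\omega)$.
\end{enumerate}
If $\omega$ is closed, then they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item
There are classes $a_i\in H^{k-2i}$, $i\geq0$, such that $a_0=a$ and, for all $j\in\Z$,
$$
\sum_{i\geq\max(0,-j)}\frac{[\omega]^{i+j}\wedge a_i}{(i+j)!}\in F^{k+j-n}H^{k+2j}.
$$
\end{enumerate}
\end{Th}

The harmonic cohomology of a symplectic manifold is determined by the cohomology ring and the symplectic class \cite{Ma,Ha}. Theorem~\ref{Th:formula} gives the following generalization, in which the map need not be Poisson.

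\begin{Co}\label{Co:inv}
Let $f:P\to P'$ be a smooth map between regular Poisson manifolds of equal rank. Assume that $f$ maps leaves into leaves and that $f^*[\omega_{\F'}]=[\omega_\F]$ in $H^2(\F)$. Then $f^*H_0(P')\subseteq H_0(P)$. In particular, $H_0(P)$ depends only on the foliation $\F$ and the class $[\omega_\F]\in H^2(\F)$.
\end{Co}

We begin with linear algebra. Let $V=\bigoplus_{q=0}^{2n}V^q$ be a graded vector space, possibly of infinite dimension, with an operator $L$ of degree two. Put
$$
U(V):=\bigoplus_{q\leq n+j}t^jV^q\subseteq\hat V,\qquad
\Phi_V:V_-\to\hat V/U(V),\quad\Phi_V(x):=[e^{tL}x].
$$

\begin{Le}\label{Le:weyl}
Let $\Lambda$ be an operator of degree $-2$ on $V$ with $[L,\Lambda]=q-n$ on $V^q$. Then $e^{tL}e^{-\Lambda/t}V_+=U(V)$, and $\Phi_V$ is bijective.
\end{Le}

\begin{proof}
The nilpotent operators $tL$ and $\Lambda/t$ define a representation of $\mathfrak{sl}_2$ on $\hat V$. Its Weyl element $w:=e^{tL}e^{-\Lambda/t}e^{tL}$ conjugates $[L,\Lambda]$ into $-[L,\Lambda]$. Since $w$ also preserves the total degree, it maps $t^jV^q$ onto $t^{j'}V^{q'}$, where $q'=2n-q$ and $j'=j+n-q$. The inequality $j\geq0$ is equivalent to $q'\leq n+j'$, whence $wV_+=U(V)$. As $e^{tL}V_+=V_+$, the first assertion follows. Now apply $e^{tL}e^{-\Lambda/t}$ to $\hat V=V_-\oplus V_+$. Since $e^{-\Lambda/t}V_-=V_-$, we get $\hat V=e^{tL}V_-\oplus U(V)$, which is the second assertion.
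\end{proof}

\begin{Le}\label{Le:lef}
The map $\Phi_V$ is onto if and only if $V$ is Lefschetz. It is bijective if and only if $V$ is hard Lefschetz.
\end{Le}

\begin{proof}
Let $V$ be Lefschetz. For $m\leq n$ put $K^m:=\ker(L^{n-m+1}|_{V^m})$. If $v\in V^m$, then $L^{n-m+1}v=L^{n-m+2}v'$ for some $v'\in V^{m-2}$, so $V^m=K^m+LV^{m-2}$. Hence the natural map
$$
\tilde V:=\bigoplus_{m\leq n}K^m\otimes\R[L]/(L^{n-m+1})\to V
$$
is onto in degrees at most $n$, and then in all degrees by the Lefschetz property. Lemma~\ref{Le:weyl} applies to $\tilde V$, with $\Lambda(v\otimes L^i):=i(n-m-i+1)\,v\otimes L^{i-1}$ for $v\in K^m$. Thus $\Phi_{\tilde V}$ is bijective, and $\Phi_V$ is onto by naturality. If $V$ is hard Lefschetz, then $\tilde V\to V$ is the isomorphism given by the Lefschetz decomposition, and $\Phi_V$ is bijective.

For the converse let $j\geq1$. If $\Phi_V$ is onto and $v\in V^{n+j}$, then $t^{j-1}v\equiv e^{tL}x$ modulo $U(V)$, for some $x\in V_-$. Elements of $U(V)$ have no component in $t^{j-1}V^{n+j}$, and the coefficient of $t^{j-1}$ in $e^{tL}x$ lies in $L^jV$. Hence $v\in L^jV^{n-j}$. Finally, let $v\in V^{n-j}$ with $L^jv=0$. Then $e^{tL}t^{-1}v=\sum_{i<j}t^{i-1}L^iv/i!$ lies in $U(V)$, because $n-j+2i\leq n+i-1$ for $i<j$. If $\Phi_V$ is injective, this forces $v=0$.
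\end{proof}

The next lemma relates the Koszul operator to the foliation.

\begin{Le}\label{Le:psi}
Put $d_\pi:=d+t^{-1}\delta$. Then $\Psi:=e^{t\omega}e^{-i_\pi/t}$ is an isomorphism of complexes $(\hat\Omega,d_\pi)\to(\hat\Omega,d_\omega)$. It satisfies $\Psi\Omega_+=U$ and $\Psi\Omega_-=e^{t\omega}\Omega_-$.
\end{Le}

\begin{proof}
From $[i_\pi,d]=\delta$ and $[i_\pi,\delta]=0$ we get $e^{i_\pi/t}\,d\,e^{-i_\pi/t}=d_\pi$, so $\Psi d_\pi=d_\omega\Psi$. The formula for $\Psi\Omega_-$ is clear.

Choose a complement $N$ of $T\F$ in $TP$, and let $V^q\subseteq\Omega$ be the space of sections of $\bigwedge N^*\otimes\bigwedge^qT^*\F$. Then $\Omega=\bigoplus_qV^q$ and $W_r=\bigoplus_{q\leq r}V^q$. Let $\omega_0$ be the extension with kernel $N$. The operators $L=\omega_0\wedge$ and $\Lambda=i_\pi$ act on the second tensor factor only. There they are the usual Lefschetz operators of a symplectic vector space, so $[L,\Lambda]=q-n$ on $V^q$. Lemma~\ref{Le:weyl} gives $e^{t\omega_0}e^{-i_\pi/t}\Omega_+=U$. The form $\sigma:=\omega-\omega_0$ has degree at most one along the leaves. Therefore $t\sigma\wedge U\subseteq U$, hence $e^{t\sigma}U=U$, and $\Psi\Omega_+=U$.
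\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:formula}]
Let $\alpha$ be a harmonic representative of $a$. Then $d_\pi\alpha=0$, so $x:=e^{-i_\pi/t}\alpha$ is $d$-closed. Its constant term is $\alpha$, and $e^{t\omega}x=\Psi\alpha\in U$ by Lemma~\ref{Le:psi}. Thus (i) implies (ii).

Conversely, let $x=\sum_it^{-i}\alpha_i$ be as in (ii). Then $y:=e^{i_\pi/t}x$ lies in $\Omega[t^{-1}]$, is $d_\pi$-closed, and has constant term $\alpha_0$. As $\Psi y=e^{t\omega}x$, Lemma~\ref{Le:psi} yields $y=z+d_\pi\eta$ with $z\in\Omega_+$ and $\eta\in\hat\Omega$, which we may take homogeneous of degrees $k$ and $k-1$. Write $\eta=\eta'+\eta''$ with $\eta'\in\Omega[t^{-1}]$ and $\eta''\in t\Omega_+$. Then
$$
\alpha:=y-d_\pi\eta'=z+d_\pi\eta''\in\Omega[t^{-1}]\cap\Omega[t]=\Omega .
$$
The equation $d_\pi\alpha=0$ now says $d\alpha=0=\delta\alpha$. Taking constant terms we find $\alpha=\alpha_0-d\eta_0$, where $\eta_0$ is the constant term of $\eta'$. Hence (ii) implies (i).

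If $\omega$ is closed, then $d_\omega=d$. In this case (ii) says that, for every $j$, the coefficient of $t^j$ in $e^{t\omega}x$ is cohomologous to a form in $W_{n+j}\cap\Omega^{k+2j}=F^{k+j-n}\Omega^{k+2j}$. This is (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Co:inv}]
Let $\omega'$ be an extension on $P'$. There is a $1$-form $\eta$ on $P$ such that $\omega:=f^*\omega'+d\eta$ is an extension on $P$. Let $a\in H^k_0(P')$, and let $x=\sum_it^{-i}\alpha_i$ be as in Theorem~\ref{Th:formula}(ii). Then $x$ is $d$-cohomologous to $e^{-t\omega'}u$ for some $u$ in the space $U'$ attached to $P'$. Multiplication by $e^{-t\,d\eta}$ does not change the class of a closed form. Hence $f^*x$ is $d$-cohomologous to $e^{-t\omega}f^*u$. Since $f^*U'\subseteq U$, the class $f^*a$ satisfies (ii).
\end{proof}

\section{Proof of Theorem~\ref{Th:main}}\label{S:proof}

We keep the notation of Section~\ref{S:formula}. Let $T:=\{y\in U\mid d_\omega y\in U\}$, and consider the chain map
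$$
\Theta:(\Omega_-,d)\oplus(T,d_\omega)\to(\hat\Omega,d_\omega),\qquad\Theta(x,y):=e^{t\omega}x+y .
$$

\begin{Le}\label{Le:theta}
Property \eqref{E:dd} holds in $\Omega$ if and only if $\Theta$ is a quasi-isomorphism.
\end{Le}

\begin{proof}
By Lemma~\ref{Le:psi} we have $\Psi^{-1}(e^{t\omega}\Omega_-)=\Omega_-$ and
$$
\Psi^{-1}T=\{z\in\Omega_+\mid d_\pi z\in\Omega_+\}=\ker(\delta)\oplus t\Omega_+ .
$$
Thus $\Theta$ is injective, and $\Psi^{-1}$ identifies its cokernel with $\Omega/\ker(\delta)$. The differential which $d_\pi$ induces on this quotient is $d$. So the cokernel is acyclic if and only if \eqref{E:dd} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}(a)]
Let $\omega$ be admissible. Then $d\omega$ has degree at most one along the leaves, so $t\,d\omega\wedge U\subseteq U$. Consequently,
\begin{equation}\label{E:T}
T=\bigoplus_jt^j\tau_{n+j},\qquad\text{where}\quad\tau_r:=\{\alpha\in W_r\mid d\alpha\in W_r\}.
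\end{equation}
Up to indexing, $\tau$ is the d\'ecalage of $F$ in the sense of Deligne \cite{De}.

Filter $\Omega_-$, $T$ and $\hat\Omega$ by applying $F$ to the coefficients of the powers of $t$. These filtrations are finite and $\Theta$ preserves them. Since $d_\omega-d$ raises the filtration by two, $d_\omega$ and $d$ induce the same differentials $d_0$ and $d_1$. We may therefore compute the pages $E_0$, $E_1$ and $E_2$ using $d$, one power of $t$ at a time.

We have $W_{r-1}\subseteq\tau_r\subseteq W_r$. Hence $E_0^{p,q}(\tau_r)$ equals $E_0^{p,q}$ for $q<r$, equals the kernel of $d_0$ in $E_0^{p,r}$ for $q=r$, and vanishes for $q>r$. So the inclusion identifies $E_1^{p,q}(\tau_r)$ with $E_1^{p,q}$ for $q\leq r$, while $E_1^{p,q}(\tau_r)=0$ for $q>r$. As $d_1$ preserves $q$, the same is true on the second page. In filtration degree $p$, the map induced by $\Theta$ on the second page is thus
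$$
V_-\oplus U(V)\to\hat V,\quad(x,y)\mapsto e^{tL}x+y,\qquad\text{where }V=E_2^{p,*}.
$$
If $E_2$ is hard Lefschetz, this map is bijective by Lemma~\ref{Le:lef}. Then $\Theta$ is a quasi-isomorphism, and Lemma~\ref{Le:theta} gives \eqref{E:dd}.
\end{proof}

For the next two lemmas let $\omega$ be closed, and write $L=[\omega]\wedge$ on $H$. Put
$$
U_H:=\bigoplus_{j,m}t^jF^{m-n-j}H^m,\qquad\Phi:H_-\to\hat H/U_H,\quad\Phi(x):=[e^{tL}x].
$$
The filtration $F$ induces finite filtrations on the source and target of $\Phi$, and $\Phi$ preserves them. The graded pieces of $F^{m-n-j}H^m$ are the spaces $E_\infty^{p,q}$ with $p+q=m$ and $q\leq n+j$. Therefore
\begin{equation}\label{E:gr}
\operatorname{gr}_F^p\Phi=\Phi_V,\qquad\text{where }V=E_\infty^{p,*}.
\end{equation}

\begin{Le}\label{Le:onto}
We have $H_0=H$ if and only if $\Phi$ is onto.
\end{Le}

\begin{proof}
Put $S:=e^{tL}H_-+U_H$, so that $\Phi$ is onto if and only if $S=\hat H$. By Theorem~\ref{Th:formula}, we have $H_0=H$ if and only if $e^{tL}H\subseteq S$. Assume this inclusion. As $tH_-=H\oplus H_-$ and $tU_H\subseteq U_H$, we get $tS\subseteq S$. Hence $S$ contains $e^{tL}t^mH_-$ for all $m\geq0$, and $S=\hat H$. The other implication is clear.
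\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}(b)]
If $E_\infty$ is Lefschetz, then every $\operatorname{gr}^p_F\Phi$ is onto, by \eqref{E:gr} and Lemma~\ref{Le:lef}. Hence $\Phi$ is onto, and Lemma~\ref{Le:onto} applies.
\end{proof}

A filtered map may be onto, or even bijective, while its graded pieces are not. The next lemma excludes this for $\Phi$. We do not assume that the spectral sequence satisfies Poincar\'e duality.

\begin{Le}\label{Le:count}
If $P$ is closed and orientable and $\Phi$ is onto, then $E_\infty$ is hard Lefschetz.
\end{Le}

\begin{proof}
Put $h^{p,q}:=\dim E_\infty^{p,q}$. The map $\Phi$ preserves the total degree, which is $p+q-2j$ on $t^jE_\infty^{p,q}$. The source of $\operatorname{gr}^p_F\Phi$ is the sum of the spaces $t^jE_\infty^{p,q}$ with $j<0$, and its target is the sum of those with $j<q-n$. Their Poincar\'e series in a variable $s$ are
$$
\sum_qh^{p,q}\,\frac{s^{p+q+2}}{1-s^2}\qquad\text{and}\qquad\sum_qh^{p,q}\,\frac{s^{p+2n-q+2}}{1-s^2}.
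$$
The first minus the second equals $s^{p+n+1}c_p(s)$, where
$$
c_p(s):=\sum_qh^{p,q}\,\frac{s^{n-q}-s^{q-n}}{s-s^{-1}}.
$$
This is a Laurent polynomial with $c_p(s)=c_p(s^{-1})$. Thus
$$
c_p(1)=\sum_q(n-q)h^{p,q},\qquad c_p'(1)=0 .
$$
For $0\leq r\leq b$ let $\Phi_r$ be the map induced by $\Phi$ on the quotients of source and target by $F^{r+1}$, so that $\Phi_b=\Phi$. Every $\Phi_r$ is onto. Its kernel therefore has Poincar\'e series $\kappa_r(s):=\sum_{p\leq r}s^{p+n+1}c_p(s)$. In particular,
\begin{equation}\label{E:ker}
\dim\ker\Phi_r=\sum_{p\leq r}c_p(1).
\end{equation}

We first show that $\Phi$ is injective. Poincar\'e duality for $P$ gives
$$
\sum_{p,q}(p+q)h^{p,q}=\sum_kk\dim H^k=\bigl(n+\tfrac b2\bigr)\dim H .
$$
Since $F^{b+1}\Omega=0$, the spaces $F^pH$ and $F^{b+1-p}H$ are orthogonal for the Poincar\'e pairing. Their dimensions thus add up to at most $\dim H$, and
$$
\sum_{p,q}p\,h^{p,q}=\sum_{p=1}^b\dim F^pH\leq\tfrac b2\dim H .
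$$
Subtracting, we find $\sum_{p,q}q\,h^{p,q}\geq n\dim H$, that is, $\sum_pc_p(1)\leq0$. By \eqref{E:ker}, the kernel of $\Phi$ vanishes.

Hence $\kappa_b=0$. The equations $\kappa_b(1)=0$ and $\kappa_b'(1)=0$ give $\sum_pc_p(1)=0$ and $\sum_pp\,c_p(1)=0$. Summing \eqref{E:ker} over $r$, we obtain
$$
\sum_{r=0}^b\dim\ker\Phi_r=\sum_{p=0}^b(b+1-p)\,c_p(1)=0 .
$$
So all $\Phi_r$ are bijective, and hence so are all $\operatorname{gr}^p_F\Phi$. The lemma now follows from \eqref{E:gr} and Lemma~\ref{Le:lef}.
\end{proof}

It remains to produce a closed extension when none is given.

\begin{Le}\label{Le:closed}
Let $P$ be connected. If some class in $H_0^{2n}(P)$ has non-zero image in $H^{2n}(\F)$, then there is a closed extension.
\end{Le}

\begin{proof}
Let $\alpha$ be a harmonic representative of this class. On the leaves it restricts to $g\,\omega_\F^n/n!$, for a function $g$ which is not identically zero. The relations $[i_\pi,d]=\delta$ and $[i_\pi,\delta]=0$ show that $i_\pi$ preserves harmonicity. Hence $i_\pi^n\alpha=n!\,g$ is closed, and $g$ is a non-zero constant. The form $i_\pi^{n-1}\alpha$ is closed too, and it restricts to $(n-1)!\,g\,\omega_\F$.
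\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}(c)]
The stated conditions are sufficient by parts (a) and (b). Suppose $H_0(P)=H(P)$. There is a closed extension $\omega$, by assumption or by Lemma~\ref{Le:closed}. Lemmas~\ref{Le:onto} and \ref{Le:count} show that $E_\infty$ is hard Lefschetz.

Now suppose \eqref{E:dd}. Then $H_0(P)=H(P)$, so the previous paragraph applies, and it suffices to prove $E_2=E_\infty$. By Lemma~\ref{Le:theta}, the inclusion $T\subseteq\hat\Omega$ is injective in cohomology. In view of \eqref{E:T} and $d_\omega=d$, all maps $H(\tau_r)\to H$ are injective. An element of $E_2^{p,q}$ is represented by a form $\alpha\in F^p\Omega^{p+q}$ with $d\alpha\in F^{p+2}\Omega^{p+q+1}$. Then $d\alpha$ is a cocycle of $\tau_{q-1}$ which is exact in $\Omega$. Hence $d\alpha=d\beta$ for some $\beta\in\tau_{q-1}\cap\Omega^{p+q}\subseteq F^{p+1}\Omega^{p+q}$. The closed form $\alpha-\beta$ represents the same element of $E_2^{p,q}$ as $\alpha$. So all differentials $d_r$ with $r\geq2$ vanish.
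\end{proof}

\section{Examples}\label{S:ex}

\begin{Ex}[Non-Lefschetz fibers]\label{Ex:KT}
Let $P\to S^1$ be the mapping torus of a symplectomorphism $\varphi$ of a closed connected symplectic manifold $M$. The form $\omega_M$ defines a closed extension $\omega$. The two columns of $E_2=E_\infty$ are the invariants and the coinvariants of $\varphi^*$ on $H(M)$, and these are Poincar\'e dual to each other. By Theorem~\ref{Th:main}(c), both $H_0(P)=H(P)$ and \eqref{E:dd} are equivalent to $H(M)^\varphi$ being hard Lefschetz.

Take for $M$ the Kodaira--Thurston manifold, the product of the Heisenberg nilmanifold and a circle. It has the coframe $e_1=dx$, $e_2=dy$, $e_3=x\,dy-dz$, $e_4$, where $e_4$ is the angular form of period one on the circle. Let $\omega_M=e_1\wedge e_3+e_2\wedge e_4$. This manifold is not Lefschetz, for $\omega_M\wedge e_1=d(e_3\wedge e_4)$. The automorphism $(x,y,z)\mapsto(-x,y,-z)$ of the Heisenberg group induces a symplectic involution $\varphi$, which changes the signs of $e_1$ and $e_3$ and fixes $e_2$ and $e_4$. The exterior algebra on the $e_i$ computes $H(M)$, see \cite{No}. Its $\varphi$-invariant part $A$ is generated by the closed forms $e_2$, $e_4$ and $e_1\wedge e_3$. Thus $H(M)^\varphi=A$ is isomorphic to $H(T^2\times S^2)$ with a product symplectic class, and is hard Lefschetz. Hence $H_0(P)=H(P)$, although no leaf of $P$ is Lefschetz.
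\end{Ex}

\begin{Ex}[Dense leaves]
On the five-manifold $P$ just constructed let $\theta_0$ be the angular form of period one on the base, and put $\theta:=\theta_0+\varepsilon e_4$ with $\varepsilon$ irrational. The foliation $\ker\theta$ has dense leaves. As $\theta\wedge\omega^2$ vanishes nowhere, $\omega$ is a closed extension of a leafwise symplectic form. We have $H(P)=A\oplus[\theta]\wedge A$. From $F^1\Omega=\theta\wedge\Omega$ we get
$$
[\theta]\wedge A\subseteq F^1H(P)\subseteq\ker([\theta]\wedge)=[\theta]\wedge A .
$$
So both columns of $E_2=E_\infty$ are isomorphic to $A$. By Theorem~\ref{Th:main}(a), this Poisson structure satisfies \eqref{E:dd}, and $H_0(P)=H(P)$.
\end{Ex}

\begin{Ex}[Open Lefschetz fibers]
Let $M=T^3\times\R$ with coordinates $(x,y,z,u)$ and $\omega_M=dx\wedge dy+dz\wedge du$. It is Lefschetz, since $H^4(M)=0$ and $H^3(M)$ is spanned by $[\omega_M\wedge dz]$. Let $P$ be the mapping torus of the symplectomorphism
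$$
\varphi(x,y,z,u):=(x,\,y-u,\,z+x,\,u).
$$
The generator of $H^3(M)$ is invariant, so it extends to a class $a\in H^3(P)$. Suppose $a$ had a harmonic representative $\alpha$. Then $i_\pi\alpha$ would be a closed $1$-form on $P$. On $M$ every $3$-form $\gamma$ satisfies $\gamma=\omega_M\wedge i_\pi\gamma$, so $a|_M$ would lie in $[\omega_M]\wedge H^1(M)^\varphi$. But $H^1(M)^\varphi$ is spanned by $[dx]$ and $[dy]$, and both are annihilated by $[\omega_M]$. Hence $H_0(P)\neq H(P)$.
\end{Ex}

\begin{Ex}[No closed extension]
The principal $T^2$-bundle $P=S^3\times S^1\to S^2$ is a symplectic fiber bundle with closed Lefschetz fiber, so it satisfies \eqref{E:dd} by Corollary~\ref{Co:bundle}(a). It has no closed extension, because $H^2(P)=0$. Thus the equivalences in Theorem~\ref{Th:main}(c) do not hold for all closed orientable regular Poisson manifolds.
\end{Ex}

\end{document}
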